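# Kosterlitz–Thouless Transition under Weak Anisotropy: Long-Range Order and the Logarithmic Shift of the Transition Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the square-lattice XY model with one exchange constant reduced from 1 to $1-\Delta$. Simulations on a $10\times10$ lattice suggested that this raises the transition temperature $T_c(\Delta)$. We prove in infinite volume that $T_c(\Delta)$ is strictly increasing, exceeds the Kosterlitz–Thouless (KT) temperature for every $\Delta\in(0,1]$, and converges to it as $\Delta\to0$. Thus any anisotropy, however weak, magnetizes the whole KT phase. We also prove that the transition is sharp, and we locate it in terms of the isotropic correlation length. Together with the recently announced essential singularity of that length, this gives $T_c(\Delta)-T_{KT}\asymp1/\ln^2\Delta$.

## 1 Introduction

The isotropic XY model in two dimensions has no spontaneous magnetization at positive temperature [1]. It nevertheless has a transition at a temperature $T_{KT}=1/\beta_{KT}$, below which correlations decay algebraically [2, 3]. Kosterlitz predicted that the correlation length $\xi$ satisfies
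$$\lim_{\beta\uparrow\beta_{KT}}\sqrt{\beta_{KT}-\beta}\,\ln\xi(\beta)=A\in(0,\infty).\tag{1}$$
This is the main theorem of a recent preprint [4].

Banerjee [5] simulated the model with exchange anisotropy $\Delta\le0.6$ on a $10\times10$ lattice. He observed that the spins order along the easy axis and that the transition temperature rises with $\Delta$.

A standard heuristic estimates the rise. At $T_{KT}$ the anisotropy has scaling dimension $1/2$ [6], so the energy it gains in a region of size $\xi$ is about $\Delta\xi^{3/2}$. Order should appear when this is comparable to the temperature. By (1), this suggests
$$T_c(\Delta)-T_{KT}\approx\frac{9A^2T_{KT}^2}{4\ln^2\Delta}.$$
Similar reasoning is used for layered magnets [7]. We do not use it in the proofs.

Rigorously, order for easy-axis models is known at sufficiently low temperature, by work of Malyshev, Kunz–Pfister–Vuillermot, Fröhlich–Lieb and Bricmont–Fontaine [8–11]. To our knowledge, the temperature range in all such results shrinks to zero as $\Delta\to0$. Garban and de Montgolfier [12] recently proved a KT phase for easy-plane Heisenberg models, also at low temperature. Panagiotis and Veitch [13] proved sharpness for one-component spins.

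We prove order at all $T\le T_{KT}$ for every $\Delta>0$, and the strict increase seen in [5] (Theorem 1). We then obtain the law $1/\ln^2\Delta$ with upper and lower bounds of the same order (Theorem 2). Only Theorem 2 uses (1).

Section 2 defines the models. Section 3 develops the method and then proves the results. Section 4 discusses what remains open.

## 2 Model Hamiltonian

Each site carries a unit vector $(X_i,Y_i)$ with uniform a priori law. We write $|x|$ for the sup norm, $\Lambda_n=\{|x|\le n\}$ and $\partial\Lambda_n=\{|x|=n\}$.

### 2.1 2D Isotropic XY Model

The Hamiltonian is $H=-\sum_{\langle ij\rangle}(X_iX_j+Y_iY_j)$. Let $G_\beta(x)=\langle X_0X_x+Y_0Y_x\rangle$ in the infinite-volume free state, and put
$$\frac1{\xi(\beta)}=-\lim_{n\to\infty}\frac1n\ln G_\beta(ne_1).$$
Then $\xi$ is finite for $\beta<\beta_{KT}$ and infinite for $\beta>\beta_{KT}$. Supermultiplicativity and reflection symmetry give the standard bound $G_\beta(x)\le e^{-|x|/\xi}$.

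Let $\langle\cdot\rangle_n^+$ be the state in $\Lambda_n$ with spins $(0,1)$ on $\partial\Lambda_n$. The Lieb–Rivasseau inequality [14], with the boundary tied to one extra spin, gives
$$\langle Y_0\rangle_n^+\le\sum_{x\in\partial\Lambda_n}G_\beta(x)\le8n\,e^{-n/\xi(\beta)}.\tag{2}$$

### 2.2 2D Anisotropic XY Model

For $0<\Delta\le1$ the Hamiltonian is
$$H=-\sum_{\langle ij\rangle}\big[(1-\Delta)X_iX_j+Y_iY_j\big].$$
We work with the general weight $\exp\sum(aX_iX_j+bY_iY_j)$ and its spontaneous magnetization $m(a,b)=\lim_n\langle Y_0\rangle_n^+$. We call $(\beta,\Delta)$ *ordered* if $m(\beta(1-\Delta),\beta)>0$.

Writing $Y=\cos\phi$ and $X=\sin\phi$, the edge term is
$$\tfrac{b+a}2\cos(\phi_i-\phi_j)+\tfrac{b-a}2\cos(\phi_i+\phi_j).$$
For $b\ge a$, Ginibre's inequality [15] says that $\langle Y_0\rangle_n^+$ and $\langle Y_0Y_x\rangle$ are nondecreasing in both coefficients on every edge. Order is therefore monotone in $\beta$. Its threshold is denoted $\beta_c(\Delta)=1/T_c(\Delta)$.

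## 3 Proof Methodology and Results

The main task is to show that $m(a,b+\varepsilon)=0$ forces exponential decay at $(a,b)$, with a rate polynomial in $\varepsilon$. We do this in three steps.

1. Large two-point functions make domain walls expensive and produce order. So without order, the two-point function decays at least as a power.
2. A planar argument transfers this decay to the radius of a cluster.
3. A decision-tree inequality upgrades it to exponential decay.

Throughout, $0\le a\le B$ and $1/B\le b\le B$, and the constants $c,C>0$ depend only on $B$. Unless stated otherwise we work on a torus whose side $N$ is a power of two, much larger than all other lengths.

### 3.1 Cluster representation

The representation is of the type used in [16]. Write $Y_i=\sigma_ir_i$ and $X_i=\tau_is_i$, where $\sigma_i,\tau_i=\pm1$, $r_i=\sin\alpha_i$, $s_i=\cos\alpha_i$ and $\alpha_i\in[0,\pi/2]$. Given $\alpha$, the fields $\sigma$ and $\tau$ are independent Ising models with couplings $K_{ij}=br_ir_j$ and $as_is_j$.

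Open each edge $e=ij$ with $\sigma_i=\sigma_j$ independently with probability $p_e=1-e^{-2K_e}$. Given $\alpha$, the resulting configuration $\omega$ is an FK-Ising model. Given $(\alpha,\omega)$, its clusters carry independent uniform signs $\sigma$. Let $\mathbb P$ be the joint law, and put
$$\theta_n=\mathbb P(0\leftrightarrow\partial\Lambda_n),\qquad g(\ell)=\min_{|z|\le\ell}\mathbb P(0\leftrightarrow z).$$

The coordinates of $\zeta=(\alpha,\omega)$ are sites and edges. A set $S$ of coordinates is *admissible* if it contains the endpoints of each of its edges.

**Lemma 1.** *For admissible $S$, the law of $\zeta$ given $\zeta_S=\eta$ is positively associated. It is stochastically increasing in $\eta$ and $b$, and decreasing in $a$. Under it, each $\alpha_x$ with $x\notin S$ has density between $c$ and $C$.*

*Proof.* The remaining angles have density proportional to $Z_XZ_Y^\eta$. Here $Z_X$ is the partition function of $\tau$. The factor $Z_Y^\eta$ is that of $\sigma$ after contracting the open edges of $S$ and deleting the closed ones. We have
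$$\partial_{\alpha_x}\ln(Z_XZ_Y^\eta)=\sum_{j\sim x}\big(bs_xr_j\langle\sigma_x\sigma_j\rangle_\alpha^\eta-ar_xs_j\langle\tau_x\tau_j\rangle_\alpha\big).$$
This is bounded by $8B$ in modulus, which gives the density bounds. By Griffiths' inequalities it increases in every other angle, in $\eta$ and in $b$, and it decreases in $a$. The FKG and Holley criteria give the claims for $\alpha$.

Given $\alpha$, the FK measure is associated and increases in $\alpha$, $\eta$ and $b$. Combining the two stages proves the lemma. ∎

Making $\zeta$ maximal on the sites outside $\Lambda_{n-1}$ and on the edges between them gives the plus state, up to a global sign. Let $\theta_n^+$ be the probability of $0\leftrightarrow\partial\Lambda_n$ in that state. The cluster signs and Lemma 1 give
$$\theta_n\le\theta_n^+,\qquad c\theta_n^+\le\langle Y_0\rangle_n^+\le\theta_n^+,\qquad\langle Y_0Y_x\rangle\le\theta_{|x|},\qquad\langle\sigma_xY_y\rangle\ge c\,\mathbb P(x\leftrightarrow y).\tag{3}$$
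Lemma 1 also shows that $m$ exists, is nondecreasing in $b$ and is nonincreasing in $a$. By (3), $m=0$ exactly when $\theta_n^+\to0$.

### 3.2 Two copies of the model

Take a second, primed copy of the spins. As in [9, 17], set
$$Y^\pm=Y\pm Y',\qquad X^\pm=X'\pm X.$$
Consider a single-site monomial in these four variables. The a priori law and $\sigma\sigma'$ are invariant under flipping both $Y$'s, flipping both $X$'s, and exchanging the copies. So the monomial integrates to zero unless its four exponents have the same parity. In that case it is nonnegative and has positive integral, because
$$Y^+Y^-X^+X^-=(Y^2-Y'^2)^2.$$
In particular every monomial has nonnegative integral, even after multiplication by $1\pm\sigma\sigma'$.

For signs $\kappa_e=\pm1$, let $\langle\cdot\rangle'$ be the model with $Y$-couplings $\kappa_eb$ and unchanged $X$-couplings. The next lemma is a two-component version of Lebowitz's inequality [18].

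**Lemma 2.** *For every site $x$ and edge $e=ij$,*
$$\big|\kappa_e\langle\sigma_xY_i\rangle\langle\sigma_xY_j\rangle'-\langle\sigma_xY_j\rangle\langle\sigma_xY_i\rangle'\big|\le D_e:=\langle Y_iY_j\rangle-\kappa_e\langle Y_iY_j\rangle'.$$

*Proof.* We have
$$\begin{aligned}2(Y_iY_j+Y_i'Y_j')&=Y_i^+Y_j^++Y_i^-Y_j^-,\\2(Y_iY_j-Y_i'Y_j')&=Y_i^+Y_j^-+Y_i^-Y_j^+,\\2(X_iX_j+X_i'X_j')&=X_i^+X_j^++X_i^-X_j^-.\end{aligned}$$
So the product of the two Gibbs weights is a power series with nonnegative coefficients. Under the product measure, every monomial $M$ therefore satisfies $|E[\sigma_x\sigma_x'M]|\le E[M]$.

For either value of $\kappa_e$ there are monomials $M_1,M_2$ with
$$2(Y_iY_j-\kappa_eY_i'Y_j')=M_1+M_2,\qquad2(\kappa_eY_iY_j'-Y_jY_i')=M_1-M_2.$$
The claim follows. ∎

The same expansion lets us compare the two couplings, in the manner of Aizenman and Grimmett [19].

**Lemma 3.** *There is $C$ such that $m(a-Ct,b-t)\ge m(a,b)$ for $t\ge0$, whenever both points lie in $[1/B,B]^2$.*

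*Proof.* For two copies of $\langle\cdot\rangle_n^+$ with $n\ge2$,
$$\begin{aligned}4\partial_b\langle Y_0\rangle_n^+&=\sum_{\langle ij\rangle}E\big[Y_0^-(Y_i^+Y_j^-+Y_i^-Y_j^+)\big],\\-4\partial_a\langle Y_0\rangle_n^+&=\sum_{\langle ij\rangle}E\big[Y_0^-(X_i^+X_j^-+X_i^-X_j^+)\big].\end{aligned}$$
On the boundary $Y^+=2$ and the other three variables vanish. Expand the Gibbs weights. Each term is nonnegative and is indexed by four multiplicities per edge.

Let $i,j$ be interior sites and take a nonzero term with insertion $Y_i^+Y_j^-$. Modify it as follows.

- Reduce modulo 2 all multiplicities on the edges touching $i$ or $j$.
- Raise by one the multiplicities of $Y_i^-Y_j^-$ and $X_i^+X_j^+$.
- Replace the insertion by $X_i^-X_j^+$.

All four parities flip at $i$, and none changes elsewhere. The new moments at $i$ and $j$ have bounded degree, so they are at least $c$. At any other site, lowering an exponent by 2 loses at most a factor 4.

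Hence the old term is at most $C\prod(2B)^k/k!$ times the new one, the product running over the old multiplicities $k$ on the modified edges. Summing over these multiplicities gives
$$E[Y_0^-Y_i^+Y_j^-]\le C\,E[Y_0^-X_i^-X_j^+].$$

For an edge $iv$ with $v\in\partial\Lambda_n$, the insertion is $2Y_i^-$. Choose an interior neighbour $j$ of $i$ and argue in the same way, raising the multiplicities of $Y_i^+Y_v^+$ and $X_i^+X_j^+$ instead.

Thus $\partial_b\langle Y_0\rangle_n^+\le-C\partial_a\langle Y_0\rangle_n^+$. Integrate along the segment and let $n\to\infty$. ∎

### 3.3 The cost of domain walls

The derivative bound in the next proof adapts the surface-tension argument of Lebowitz and Pfister [20]. We apply it to a periodic array of short walls.

**Lemma 4.** *If $m(a,b+\varepsilon)=0$, then at $(a,b)$, for every power of two $\ell\ge4$,*
$$\limsup_{N\to\infty}g(\ell)^2\le\frac{C\ln\ell}{\varepsilon\ell}.$$

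*Proof.* Write $g$ for $g(\ell)$ at $(a,b)$.

*Step 1: block events.* Tile the torus by closed squares of side $\ell$, called blocks. The *cell* of a block is its central square of side $\ell/2$. A *dual path* is a path of faces that crosses only closed edges.

Take a face $u$ in the cell and an edge $e$ on the boundary of the block. Let $E_{u,e}$ be the event that a dual path from $u$ first leaves the block through $e$. There are $\ell^3$ such events.

The law $\mathbb P$ is reflection positive across lines of sites. Indeed, given the variables on the reflection lines, the two halves are independent and their laws are mirror images. The chessboard estimate [21] therefore applies. It bounds the probability of events $E_1,\dots,E_k$, reflected into distinct blocks, by $\prod_jz(E_j)$, where
$$z(E)=\mathbb P(\text{the reflected copy of }E\text{ occurs in every block})^{(\ell/N)^2}.$$

*Step 2: a twisted partition function.* Fix $u$ and $e$. The images of $e$ pair the blocks into dominoes. In each domino, join the two images of $u$ by a straight segment. Put $\kappa=-1$ on the edges crossed by these segments and $\kappa=1$ elsewhere. Let $Z'$ be the corresponding partition function. The FK expansion at fixed $\alpha$ gives
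$$Z'/Z=\mathbb P\Big(\prod_{f\in\mathcal C}\kappa_f=1\text{ for every open cycle }\mathcal C\Big).$$

Suppose every reflected copy of $E_{u,e}$ occurs. Then the ends of each segment are joined by a dual path inside the domino. The segment and this path form a contractible loop, which every cycle crosses an even number of times. An open cycle cannot cross the dual path, so it crosses the segment an even number of times. Therefore
$$z(E_{u,e})\le(Z'/Z)^{(\ell/N)^2}.$$

*Step 3: its derivative.* We have $\partial_b\ln(Z/Z')=\sum_fD_f$, and every $D_f\ge0$. Each image of $u$ is surrounded by $\ell/4$ disjoint concentric square cycles in the interior of its block. Each of them contains exactly one negative edge.

For such a cycle $x_0,\dots,x_q=x_0$, with edges $f_1,\dots,f_q$, put
$$R_k=\kappa_{f_1}\cdots\kappa_{f_k}\frac{\langle\sigma_{x_0}Y_{x_k}\rangle'}{\langle\sigma_{x_0}Y_{x_k}\rangle}.$$
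Then $R_q=-R_0$. Also $R_0\ge\langle r_{x_0}\rangle'\ge c$, because single-spin densities are bounded.

At every coupling in $[b,b+\varepsilon]$, Lemmas 1 and 2 and (3) give $|R_k-R_{k-1}|\le CD_{f_k}/g^2$. So each cycle contributes at least $cg^2$ to the derivative. Since $Z'\le Z$ at $b$, integration yields
$$z(E_{u,e})\le e^{-c\varepsilon\ell g^2}\quad\text{at }(a,b+\varepsilon).$$

*Step 4: the Peierls argument.* Work at $(a,b+\varepsilon)$ and use the four tilings shifted by $(\ell/2)\{0,1\}^2$. Their cells tile the torus. Call a cell *bad* if one of its events $E_{u,e}$ occurs. Among any $k$ cells, at least $k/4$ come from one tiling. So all $k$ are bad with probability at most
$$\big(\ell^3e^{-c\varepsilon\ell g^2}\big)^{k/4}.$$

If $\Lambda_\ell$ is not connected to $\partial\Lambda_n$, then a dual circuit surrounds $\Lambda_\ell$. This circuit fits in no block, so every cell it visits is bad. If there are $k$ such cells, they form a connected set within $Ck$ cells of the origin. There are at most $C^k$ such sets.

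Suppose $\varepsilon\ell g^2\ge C_0\ln\ell$, with $C_0$ large. Summing over $k$ bounds the probability of a circuit by $1/2$. Hence
$$\theta_{n-\ell}^+\ge\theta_{n-\ell}\ge\frac1{2|\Lambda_\ell|}.$$
If the supposition held for infinitely many $N$, this bound on $\theta^+_{n-\ell}$ would hold for all $n>\ell$. That would give $m(a,b+\varepsilon)>0$. ∎

### 3.4 From two-point functions to cluster radii

We need a weak Russo–Seymour–Welsh estimate with explicit losses. A general theorem of this kind is due to Köhler-Schindler and Tassion [22]. We give a direct proof, using the idea of Bollobás and Riordan [23] that a path which never crosses a long rectangle must be impossibly long.

**Lemma 5.** *Let $s=1/250$ and $d=n^{1-s}$. For all large $n$,*
$$g(d/20)\ge c\,n^{-12s}\theta_n^3.$$

*Proof.* In this proof $(x,y)$ are the lattice coordinates. For a path, let $w_1,w_2,w_3,w_4$ be the lengths of the ranges of $x$, $y$, $x+y$ and $x-y$.

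*Step 1: every self-avoiding path in $\Lambda_n$ from $0$ to $\partial\Lambda_n$ has a subpath with $|w_1-w_2|>d$ or $|w_3-w_4|>d$.*

Suppose some path has no such subpath. We may assume that it has $w_1\ge n$. For $0<k\le n$, let $L(k)$ be the least length of a subpath with $w_1\ge k$. Put $p=6/s$ and $k_0=n^{1-s/2}$, and fix a small $\lambda>0$ with $2(1-20\lambda)^p\ge1$. We claim that for $k>k_0$,
$$L(k)\ge\min\big\{2L((1-20\lambda)k),\ \lambda^{-p}L(\lambda k)\big\}.\tag{4}$$
Since $L\ge1$, induction then gives $L(k)\ge(k/k_0)^p$. Thus $L(n)\ge n^3>|\Lambda_n|$, a contradiction.

To prove (4), take a subpath attaining $L(k)$. Translate it so that its bounding box is $[0,w]\times[0,h]$. Here $w\ge k$, $|w-h|\le d$ and $d/w\le n^{-s/2}$. After reflections, it visits $x=0$ before $x=w$, and $y=0$ before $y=h$.

If it has two edge-disjoint subpaths with $\max(w_1,w_2)\ge(1-19\lambda)w$, then the first bound in (4) holds. Assume it does not. Then all its visits to $\{x\le\lambda w\}$ precede all its visits to $\{x\ge w-\lambda w\}$. The same holds for $\{y\le\lambda w\}$ and $\{y\ge h-\lambda w\}$.

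Suppose $x\le\rho\le\lambda w$ at some time. The rest of the path has $w_1\ge w-\rho$, and hence $w_2\ge h-\rho-2d$. It therefore visits $\{y\le\rho+2d\}$. The same statement holds with $x$ and $y$ exchanged.

Starting from $x=0$, we obtain times $t_0\le\dots\le t_M$, with $M=\lfloor\lambda w/(2d)\rfloor\ge\lambda^{-p}$. At these times $x\le\lambda w$ for even indices and $y\le\lambda w$ for odd indices.

If the path avoids $[0,2\lambda w]^2$, then $x>2\lambda w$ at the odd times. This gives $M$ edge-disjoint subpaths with $w_1\ge\lambda w$, and the second bound in (4) holds. By time reversal, it also holds if the path avoids the corresponding square at the corner $(w,h)$.

If the path visits both squares, then $w_3\ge w+h-8\lambda w$, so $w_4\ge w+h-9\lambda w$. It then comes within $9\lambda w$ of all four corners. The pieces between these visits contradict our assumption. This proves (4).

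*Step 2: gluing.* Let $(f_1,f_2)$ be one of the pairs $(x,y)$ and $(x+y,x-y)$, in either order. For intervals $I,J$, let $E$ be the event that $0$ is connected within $\Lambda_n$ to an open path on which $f_1$ covers $I$ and $f_2$ stays in $J$.

Round the ranges in Step 1 to multiples of $d/8$. This covers $\{0\leftrightarrow\partial\Lambda_n\}$ by at most $C(n/d)^4$ such events, each with $|I|\ge|J|+d/2$. One of them has $\mathbb P(E)\ge cn^{-4s}\theta_n$.

Let $E_z$ be its translate by $z$, where $|z|\le d/20$. This shifts $f_1$ and $f_2$ by at most $d/10$. Let $E^\perp$ be a copy of $E$ rotated by $\pi/2$, and translated so that its rectangle is concentric with $I\times J$ up to distance 2.

The long sides overhang the short ones by at least $d/4>d/10+2$ at each end. So the path in $E^\perp$ meets both the path in $E$ and the path in $E_z$. By association, $\mathbb P(0\leftrightarrow z)\ge\mathbb P(E)^3$. ∎

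### 3.5 A differential inequality

The next lemma follows Duminil-Copin, Raoufi and Tassion's extension of the OSSS inequality [24]. Versions with random couplings appear in [13, 25]. We include a proof because our couplings interact through $Z_X$ and we need uniform constants.

**Lemma 6.** *For $n\ge1$,*
$$\partial_b\ln\theta_n\ge\frac{cn}{\sum_{j=0}^n\theta_j}.$$

*Proof.* Let $f$ be the indicator of $0\leftrightarrow\partial\Lambda_n$. For an increasing function $\psi:[0,1]\to[0,1]$ and independent uniform variables $U,V$, put
$$\Gamma(\psi)=E|\psi(U)-\psi(V)|=2\int u(1-u)\,d\psi(u).$$
The covariance of two such functions is $\iint\min(u,v)(1-\max(u,v))\,d\psi(u)\,d\chi(v)$. Hence
$$\tfrac14\Gamma(\psi)\Gamma(\chi)\le\operatorname{Cov}(\psi(U),\chi(U))\le\tfrac12\Gamma(\psi).\tag{5}$$

Let $i\notin S$, with $S$ and $S\cup\{i\}$ admissible. Let $\psi_\eta(u)$ be the mean of $f$ given that $\zeta_S=\eta$ and that $\zeta_i$ equals its conditional $u$-quantile. It is increasing by Lemma 1. Put $\Gamma_i=\max_S\mathbb E\,\Gamma(\psi_{\zeta_S})$.

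*Step 1: a variance bound.* Consider an algorithm that examines coordinates one at a time, keeps the examined set admissible, and determines $f$ at a stopping time $\nu$. Let $\delta_i$ be the probability that it examines $i$. We show
$$2\operatorname{Var}f\le\sum_i\delta_i\Gamma_i.\tag{6}$$

Generate $\zeta$ in the order chosen by the algorithm, by applying conditional quantiles to independent uniforms $U_1,U_2,\dots$. After time $\nu$, continue in a fixed admissible manner. Let $V_1,V_2,\dots$ be further independent uniforms. Construct $\zeta^t$ in the same order, using $U_k$ at the steps $t<k\le\nu$ and $V_k$ at all other steps.

Then $f(\zeta^0)=f(\zeta)$, while $\zeta^\nu$ is an independent copy of $\zeta$. So
$$2\operatorname{Var}f\le\sum_tE\big[\mathbf 1_{t\le\nu}\,|f(\zeta^{t-1})-f(\zeta^t)|\big].$$

Fix $U_1,\dots,U_{t-1}$ with $t\le\nu$. This fixes the examined set $S$ and the next coordinate $i$. Both configurations take a common value $\eta$ on $S$, distributed as $\zeta_S$. By Lemma 1 they are ordered in the same way as $U_t$ and $V_t$.

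Each later step uses a uniform independent of the past. So given all uniforms up to time $t$, the two means of $f$ are $\psi_\eta(U_t)$ and $\psi_\eta(V_t)$. The expected absolute difference is therefore at most $\Gamma_i$. Summing over $t$ gives (6).

*Step 2: $\sum_i\Gamma_i\le C\partial_b\theta_n$.* For increasing $F$, the law of total covariance and Lemma 1 give
$$\mathbb E\operatorname{Cov}(f,F\mid\zeta_S)\le\operatorname{Cov}(f,F).$$
For an edge this yields $\Gamma_e\le2\operatorname{Cov}(f,\omega_e)$. For a site, (5) and the density bounds yield $\Gamma_x\le C\operatorname{Cov}(f,r_x)$.

For $e=ij$ put $y_e=\langle\sigma_i\sigma_j\rangle_\alpha$ and $W_e=r_ir_jy_e$. Both increase in $\alpha$. Differentiating the FK weights and the law of $\alpha$ gives
$$\partial_b\theta_n=\sum_{e=ij}\Big(\mathbb E\Big[\frac{2r_ir_j}{p_e}\operatorname{Cov}(f,\omega_e\mid\alpha)\Big]+\operatorname{Cov}(f,W_e)\Big).\tag{7}$$
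All terms are nonnegative, and $2r_ir_j/p_e\ge1/b$.

We have $r_ir_j\tanh K_e\le W_e\le r_i$. Thus $\mathbb E[W_e\mid\alpha_i]$ is at most $\sin\alpha_i$, and it is at least $c$ when $\alpha_i\ge\pi/4$. As a function of the quantile of $\alpha_i$, it therefore has $\Gamma\ge c$. Both sides of (5), followed by conditional association, give
$$\operatorname{Cov}(f,r_i)\le C\operatorname{Cov}\big(\mathbb E[f\mid\alpha_i],\mathbb E[W_e\mid\alpha_i]\big)\le C\operatorname{Cov}(f,W_e).$$

Next, $\mathbb E[\omega_e\mid\alpha]=p_e(1+y_e)/2$. Hence
$$b(W_e+r_i+r_j)-\mathbb E[\omega_e\mid\alpha]=(K_e-p_e/2)(1+y_e)+b(r_i+r_j-r_ir_j),$$
which increases in $\alpha$. It follows that
$$\operatorname{Cov}(f,\omega_e)\le\mathbb E\operatorname{Cov}(f,\omega_e\mid\alpha)+b\operatorname{Cov}(f,W_e+r_i+r_j).$$
Comparing with (7) completes this step.

*Step 3: the algorithm.* Choose $k$ uniformly in $\{1,\dots,n\}$. Explore the clusters in $\Lambda_n$ that meet $\partial\Lambda_k$, always examining endpoints before edges. This determines $f$.

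A coordinate is examined only if some site $v\in\Lambda_n$ within distance 1 of it is connected to $\partial\Lambda_k$. For each $v$ this has probability at most $\theta_{||v|-k|}$. So the average of $\delta_i$ over $k$ is at most $Cn^{-1}\sum_{j\le n}\theta_j$.

Finally, $\operatorname{Var}f\ge c\theta_n$, since all edges at $0$ are closed with probability at least $e^{-8B}$. The lemma follows from (6) and Step 2. ∎

### 3.6 Results

Write $\bar\theta_n=\limsup_{N\to\infty}\theta_n$.

**Proposition 7.** *Let $0\le a\le B$ and $1/B\le b<b+\varepsilon\le B$. If $m(a,b+\varepsilon)=0$, then for all $n$,*
$$\bar\theta_n(a,b)\le\exp(-c\varepsilon^9n).$$

*Proof.* At the coupling $b+2\varepsilon/3$, apply Lemmas 4 and 5, with $\ell$ the largest power of two not exceeding $d/20$. They give
$$\bar\theta_n^{\,6}\le C\varepsilon^{-1}n^{-1+25s}\ln n\le C\varepsilon^{-1}n^{-7/8}.$$
After increasing $C$, the last bound also holds for small $n$.

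Integrate Lemma 6 over $[b+\varepsilon/3,b+2\varepsilon/3]$, bounding each $\theta_j$ by its value at the right endpoint. This gives
$$\bar\theta_n(a,b+\varepsilon/3)\le\exp\big(-c(\varepsilon^8n)^{7/48}\big).$$
The sum of these bounds over $n$ is at most $C\varepsilon^{-8}$. A second integration, over $[b,b+\varepsilon/3]$, proves the claim. ∎

For $b\ge a$, Ginibre's inequality and (3) bound the free correlation $\langle Y_0Y_x\rangle$ by $\bar\theta_{|x|}$. Taking $a=b$ in Proposition 7, we get
$$m(b,b+\varepsilon)=0\quad\Longrightarrow\quad\xi(b)\le C\varepsilon^{-9}.\tag{8}$$

**Theorem 1.**

**(a)** *Let $\beta$ range over a compact subset of $(0,\infty)$, let $0<\Delta\le1/2$, and put $\hat\xi=2+\xi(\beta)$. There are $c,C>0$ such that $(\beta,\Delta)$ is*

- *ordered if $\Delta^9\,\xi(\beta(1-\Delta))>C$;*
- *not ordered if $\Delta\,\hat\xi^2\ln^2\hat\xi\le c$.*

**(b)** *$T_c$ is strictly increasing on $(0,1]$. Moreover $T_c(\Delta)>T_{KT}$ and $\lim_{\Delta\downarrow0}T_c(\Delta)=T_{KT}$.*

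**(c)** *There is an absolute constant $c>0$ such that, for $\Delta\in(0,1]$ and $\beta_c(\Delta)/2\le\beta<\beta_c(\Delta)$, the free state satisfies*
$$\langle Y_0Y_x\rangle\le\exp\big(-c\,\Delta^9(\beta_c(\Delta)-\beta)^9|x|\big).$$

*Proof.* (a) The first claim is (8) with $b=\beta(1-\Delta)$ and $\varepsilon=\beta\Delta$.

For the second, split a path from $0$ to $\partial\Lambda_{n+k}$ at its first and last visits to $\partial\Lambda_n$. Condition on the sites outside $\Lambda_{n-1}$ and the edges between them. Lemma 1 gives
$$\theta_{n+k}^+\le8n\,\theta_n^+\theta_k^+.$$
So $m=0$ as soon as $8n\theta_n^+<1$ for one $n$.

Take $n=\lceil C_1\hat\xi\ln\hat\xi\rceil$ with $C_1$ large. By (2) and (3), $8n\theta_n^+\le1/3$ at $(\beta,\beta)$. Changing $a$ to $\beta(1-\Delta)$ multiplies probabilities in $\Lambda_n$ by at most $e^{C\Delta n^2}$. Under the hypothesis this factor is at most 2, so $m=0$.

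(b) Let $\beta>\beta_{KT}$, and choose $a'$ with $\max\{\beta(1-\Delta),\beta_{KT}\}<a'<\beta$. Since $\xi(a')=\infty$, (8) gives
$$m(\beta(1-\Delta),\beta)\ge m(a',\beta)>0.$$
Thus $\beta_c(\Delta)\le\beta_{KT}$. Also $\theta_1^+\le8\beta$, so the criterion in (a) gives $\beta_c(\Delta)\ge1/64$.

By (a), a fixed $\beta<\beta_{KT}$ is not ordered for small $\Delta$. This proves the limit.

The function $\beta_c$ is nonincreasing because $m$ is nonincreasing in $a$. Let $0<\Delta<\Delta'<1$. For small $t>0$ and $\beta=\beta_c(\Delta)+t/2$, we have
$$(\beta-t)(1-\Delta')\le\beta(1-\Delta)-Ct.$$
By Lemma 3, $(\beta-t,\Delta')$ is ordered. Hence $\beta_c(\Delta')<\beta_c(\Delta)$, and $T_c$ is strictly increasing. In particular $T_c(\Delta)>T_c(\Delta/2)\ge T_{KT}$.

(c) Put $t=(\beta_c(\Delta)-\beta)/2$, so that $m((\beta+t)(1-\Delta),\beta+t)=0$. Subtract $(1-\Delta)t$ from both couplings. By Ginibre's inequality, $m(\beta(1-\Delta),\beta+\Delta t)=0$. Now apply Proposition 7 with $\varepsilon=\Delta t$. ∎

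**Theorem 2.** *With $A$ the constant in the essential singularity (1) of [4],*
$$\frac{A^2T_{KT}^2}{81}\le\liminf_{\Delta\downarrow0}\,(T_c(\Delta)-T_{KT})\ln^2\Delta\le\limsup_{\Delta\downarrow0}\,(T_c(\Delta)-T_{KT})\ln^2\Delta\le4A^2T_{KT}^2.$$

*Proof.* Fix $v>0$ and put $\beta=\beta_{KT}-v/\ln^2\Delta$. Since $\Delta\ln^2\Delta\to0$, equation (1) shows that both $\xi(\beta)$ and $\xi(\beta(1-\Delta))$ equal $\Delta^{-A/\sqrt v+o(1)}$.

By Theorem 1(a), for small $\Delta$ the model is ordered if $v<A^2/81$ and is not ordered if $v>4A^2$. To conclude, use $T_c-T_{KT}=(\beta_{KT}-\beta_c)\,T_cT_{KT}$ and $T_c\to T_{KT}$. ∎

## 4 Discussion and Conclusion

The rise of the transition temperature seen in [5] persists in infinite volume and holds on the whole range $0<\Delta\le1$. The isotropic model is never magnetized, yet any positive $\Delta$ produces order up to and beyond $T_{KT}$. By Theorem 2, the critical curve leaves the KT point faster than any power of $\Delta$.

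Theorem 1 uses only classical results and the lemmas proved here. Theorem 2 also relies on the preprint [4], which we cite and do not reprove.

We have determined the order of the shift but not its constant. In units of $A^2T_{KT}^2$, our bounds are $1/81$ and $4$, while the heuristic value is $9/4$. We have not treated the heat-capacity peak that is also simulated in [5], or the critical exponents at $T_c(\Delta)$.
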